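\documentclass[10pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\Loo}{\ensuremath{L_{\omega_1,\omega}}}
\newcommand{\Looq}{\ensuremath{L_{\omega_1,\omega}(Q)}}
\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{Quasiminimal categoricity by induction on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

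\begin{abstract}
  We give a short proof of the theorem of Bays, Hart, Hyttinen, Kes\"al\"a and
  Kirby that a quasiminimal class has exactly one model of each dimension. The
  proof is an induction on dimension which amalgamates only two maps at a time,
  and it uses neither excellence nor any result on isolation or saturation.
\end{abstract}

\section{Introduction}

Zilber \cite{Zil} proved that quasiminimal excellent classes are uncountably
categorical, with a view to his pseudoexponential fields. His argument, which
draws on Shelah's theory of excellence \cite{She}, was reworked by Kirby
\cite{Kir} and Baldwin \cite{Bal}. Bays, Hart, Hyttinen, Kes\"al\"a and Kirby
\cite{BHHKK} then removed the hypothesis of excellence. They establish a
non-splitting property, deduce that certain types over models and then over
crowns are isolated, and finish by applying the theorems of \cite{Kir}. The
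simplest proof of uniqueness known to us is the later one of Haykazyan
\cite{Hay}, in which a saturation property for $\Loo$-types takes the place of
excellence. All these proofs build an isomorphism by recursion on the finite
subsets of a basis. At a subset of size $n$ there are $n$ earlier maps to be
amalgamated, and a further induction is needed to show that they fit together.

In this paper we prove the main theorem of \cite{BHHKK} without such
$n$-dimensional systems. We show by induction on dimension that isomorphisms
between closed subsets extend to the ambient models. The isomorphism is built
along a chain, one basis element at a time, as it would be for vector spaces.
The whole passage from countable to arbitrary dimension consists of
Lemma~\ref{lift} and Proposition~\ref{extension}.

The idea is as follows. At each step we have a basis $X\cup\{b\}$ and an
automorphism of $\cl(X)$, which we need to extend to $\cl(X\cup\{b\})$ while
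fixing a prescribed closed set. We can absorb $b$ into an infinite subset $Z_0$
of $X$ and conjugate. The result fixes what it should, but is only known to
agree with the given automorphism away from $Z_0$. So we treat the error in the
same way, using a disjoint set $Z_1$, and continue. Each element depends on
finitely many basis elements, so it is affected by only finitely many of the
corrections, and in the limit no error remains. This works in every cardinality,
which is what allows the induction to proceed.

Conjugating by a map which moves a basis element to a spare position is not new:
it is central to \cite[Theorem~3.3]{Kir}, \cite[Proposition~6.2]{BHHKK} and
\cite[Section~4]{Hay}. The second of these also uses a bijection between an
infinite basis and a proper subset. The use of amalgamation in smaller cardinals
to construct maps along a chain goes back to \cite{She}. Our contribution is the
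infinite sequence of corrections, in the spirit of an Eilenberg swindle, and the
resulting induction. The treatment of countable models, existence and
definability is adapted from \cite{Kir}, and is given in full.

Beyond elementary facts about pregeometries, the only result we quote for the
main theorem is the existence of Scott sentences. In
Section~\ref{sec:excellence}, on which nothing else depends, we show that
excellence also follows quickly from Lemma~\ref{lift}.

\section{Statement of main result}

Let $L$ be a countable language. We write $\tp$ for quantifier-free type, and a
\emph{partial isomorphism} is a bijection between subsets of $L$-structures
which preserves these types. We abbreviate $A\cup\{b\}$ to $Ab$, and $\Aut(N/A)$
is the group of automorphisms of $N$ fixing $A$ pointwise. Structures are
allowed to be empty, since $\cl(\emptyset)$ may be. The following are the axioms
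of \cite{BHHKK}, expressed in terms of maps.

\begin{defn}
  An $L$-structure $M$ with a pregeometry $\cl$ is a \emph{quasiminimal
  pregeometry structure} if it has the following properties, where $h$ ranges
  over partial isomorphisms from $M$ to itself.
  \begin{enumerate}[QM1.]
    \item If $A$ is finite and $h$ is defined on $Aa$, then $a\in\cl(A)$ if and
      only if $h(a)\in\cl(h(A))$.
    \item The dimension of $M$ is infinite.
    \item Finite sets have countable closure.
    \item If $h:H\to H'$ with $H,H'$ countable and closed, and $a\notin H$,
      $a'\notin H'$, then $h\cup\{(a,a')\}$ is a partial isomorphism.
    \item Suppose $h$ has domain $H\cup A$, where $A$ is finite and the sets $H$
      and $h(H)$ are countable and closed, or empty. Then for each
      $a\in\cl(H\cup A)$, $h$ extends to a partial isomorphism defined at $a$.
  \end{enumerate}
  If QM2 is not required, we speak of a \emph{weakly quasiminimal pregeometry
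  structure}.
\end{defn}

By finite character, QM1 holds for infinite $A$ too, and countable sets have
countable closure. From now on we fix a quasiminimal pregeometry structure $M$.

\begin{lemma}\label{baf}
  \begin{enumerate}[(i)]
    \item Closed subsets of $M$ are substructures.
    \item Any $h$ as in QM5 extends to an isomorphism from the closure of its
      domain onto the closure of its range.
    \item Given $h,a,a'$ as in QM4, $h$ extends to an isomorphism
      $\cl(Ha)\to\cl(H'a')$ sending $a$ to $a'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), suppose $t$ is a term and $a=t(\bbar)\notin\cl(\bbar)$. By QM2 there
  is $a'\ne a$ outside $\cl(\bbar)$, and QM4 gives $a'=t(\bbar)$, which is
  absurd. For (ii), go back and forth between the two countable closures,
  applying QM5 to finite extensions of $h$ and to their inverses. By QM1 the new
  values always lie in these closures. Part (iii) follows from QM4 and (ii).
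\end{proof}

An embedding $\theta$ of $L$-structures with pregeometries is \emph{closed} if
$\theta(\cl(A))=\cl(\theta(A))$ for all $A$. The union of a chain $(N_i)$ of
closed embeddings carries the pregeometry
$\cl(A)=\bigcup_i\cl_{N_i}(A\cap N_i)$. The \emph{quasiminimal class} $\K(M)$ is
generated from the closed substructures of $M$, including $M$ itself, by taking
isomorphic copies and unions of such chains. The result to be proved is
\cite[Theorem~2.3]{BHHKK}:

\begin{theorem}\label{main}
  The class $\K(M)$ consists of weakly quasiminimal pregeometry structures. For
  every cardinal $\kappa$, finite or infinite, it has a member of dimension
  $\kappa$, unique up to isomorphism, and hence it is categorical in all
  uncountable cardinals. It is axiomatised by a single sentence of $\Looq$,
  where $Q$ means ``there are uncountably many''.
\end{theorem}

We work with a local description of the class.

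\begin{defn}
  A \emph{model} is an $L$-structure with a pregeometry in which the closure of
  each finite set is a substructure admitting a closed embedding into $M$.
\end{defn}

Clearly $M$ is a model, and models are preserved under passing to closed
subsets, isomorphic copies and unions of chains of closed embeddings. Since
finite tuples can be transported to $M$, the equivalence in QM1 holds for every
partial isomorphism between two models. Thus an $L$-isomorphism $f$ of models
maps $\cl(A)$ onto $\cl(f(A))$, and an automorphism fixing $A$ pointwise
restricts to an automorphism of $\cl(A)$. We use these facts without comment.

The statement we prove by induction is the following \emph{extension property}.
\begin{description}
  \item[$\E(\kappa)$:] Let $N,N'$ be models of dimension $\kappa$, let
    $\beta:B\to B'$ be a bijection from a basis of $N$ to a basis of $N'$, and
    let $S\subs B$. Then every isomorphism $f:\cl(S)\to\cl(\beta(S))$ which
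    agrees with $\beta$ on $S$ extends to an isomorphism $N\to N'$ which agrees
    with $\beta$ on $B$.
\end{description}
Lemma~\ref{embed} will show that models are weakly quasiminimal pregeometry
structures and that the countable ones have closed embeddings into $M$.
Proposition~\ref{extension} will show that $\E(\kappa)$ always holds. We first
deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{main}]
  By the preservation properties above, members of $\K(M)$ are models.
  Conversely, countable models lie in $\K(M)$ by Lemma~\ref{embed}. A model of
  uncountable dimension is the union of a chain of closed subsets of smaller
  dimension, so it lies in $\K(M)$ by induction. Hence $\K(M)$ is the class of
  models, and Lemma~\ref{embed} gives the first assertion.

  \emph{Uniqueness.} In any model, $\cl(\emptyset)$ is isomorphic to
  $\cl_M(\emptyset)$. So $\E(\kappa)$, with $S=\emptyset$, shows that any two
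  models of dimension $\kappa$ are isomorphic. By the countability of closures
  of finite sets, a model of uncountable cardinality $\kappa$ has dimension
  $\kappa$, and conversely.

  \emph{Existence.} For each $n\le\omega$, QM2 provides a closed subset $M_n$ of
  $M$ of dimension $n$. By uniqueness, an infinite-dimensional model is
  isomorphic to a closed subset of itself of codimension one. It is therefore a
  closed subset of codimension one in some model. Start from $M_\omega$ and
  repeat this step, adding one element to the basis each time and taking unions
  at limits. After $\kappa$ steps, for $\kappa$ infinite, we have a model of
  dimension $\kappa$.

  \emph{Definability.} Every finite tuple from a model lies in a copy of one of
  the countable structures $M_n$, so only countably many types are realised in
  models. For $n<\omega$, let $\pi_n(x,y_1,\ldots,y_n)$ be the disjunction of the
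  types $\tp(a,\bbar)$, where $\bbar\in M^n$ and $a\in\cl(\bbar)$, each type
  being written as a conjunction. This is a quantifier-free $\Loo$-formula, and
  it defines the relation $x\in\cl(\ybar)$ in every model. By Scott's theorem
  \cite{Sco}, each countable $L$-structure is characterised up to isomorphism
  among countable structures by an $\Loo$-sentence. Let $\Sigma$ be the
  $\Looq$-sentence expressing the following:
  \begin{enumerate}[(i)]
    \item the formulas $\pi_n$ define the closures of finite tuples in a
      pregeometry (a countable list of instances of reflexivity, transitivity
      and exchange);
    \item for all $n$ and $\ybar$, the set $\{x\mid\pi_n(x,\ybar)\}$ is
      countable, is a substructure, and satisfies the Scott sentence of one of
      $M_0,\ldots,M_n$ (relativise these sentences to $\pi_n$).
  \end{enumerate}
  Every model satisfies $\Sigma$. Conversely, if $N\models\Sigma$ then the
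  closure of each finite subset of $N$ is $L$-isomorphic to some $M_k$. The
  isomorphism preserves the quantifier-free formulas $\pi_n$, so it is a closed
  embedding into $M$. Thus $N$ is a model.
\end{proof}

\section{Countable models}

\begin{lemma}\label{embed}
  Every countable model has a closed embedding into $M$, and every model is a
  weakly quasiminimal pregeometry structure.
\end{lemma}
\begin{proof}
  Let $N$ be a countable model. If its dimension is finite, it embeds by
  definition. Otherwise take a basis $(b_n)_{n<\omega}$ and put
  $N_n=\cl(b_0,\ldots,b_{n-1})$. It suffices to extend a given closed embedding
  $f:N_n\to M$ to one of $N_{n+1}$, since we can then take a union. Choose any
  closed embedding $j:N_{n+1}\to M$ and, by QM2, some $c\in M\minus f(N_n)$. By
  Lemma~\ref{baf}(iii), $fj^{-1}:j(N_n)\to f(N_n)$ extends to an isomorphism
  $g:j(N_{n+1})\to\cl(f(N_n)c)$. Then $gj$ is as required.

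  Now let $N$ be any model. It satisfies QM3 by definition. The data in an
  instance of QM1, QM4 or QM5 lie in a countable closed subset of $N$, which we
  may identify with a closed subset of $M$. The instance holds in $M$, and in the
  case of QM5 the new value lies in that closed subset by QM1.
\end{proof}

\begin{lemma}\label{base}
  $\E(\kappa)$ holds for $\kappa\le\aleph_0$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{embed} we may take $N$ and $N'$ to be closed subsets of $M$. List
  $B\minus S$ in order type at most $\omega$, extend $f$ over these elements one
  at a time by Lemma~\ref{baf}(iii), and take the union.
\end{proof}

\section{Lifting of automorphisms}

\begin{lemma}\label{lift}
  Let $\kappa$ be infinite and assume $\E(\kappa)$. Let $N$ be a model of
  dimension $\kappa$ with basis $Xb$, where $b\notin X$, and let $R\subs X$ be
  infinite. Then each $\gamma\in\Aut(\cl(X)/X)$ extends to some
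  $\sigma\in\Aut(N/Xb)$ such that, whenever $R\subs T\subs X$ and $\gamma$ is the
  identity on $\cl(T)$, the map $\sigma$ is the identity on $\cl(Tb)$.
\end{lemma}
\begin{proof}
  Choose pairwise disjoint infinite subsets $Z_0,Z_1,\ldots$ of $R$, and put
  $X_n=X\minus Z_n$. By $\E(\kappa)$ there are isomorphisms
  \[\theta_n:N\to\cl(X)\]
  such that $\theta_n$ is the identity on $\cl(X_n)$ and maps $Z_nb$ onto $Z_n$.
  For any $\delta\in\Aut(\cl(X)/X)$, the conjugate $\theta_n^{-1}\delta\theta_n$
  lies in $\Aut(N/Xb)$ and has two properties.
  \begin{enumerate}[(a)]
    \item It agrees with $\delta$ on $\cl(X_n)$, because $\delta$ preserves this
      set and $\theta_n$ is the identity there.
    \item If $Z_n\subs T\subs X$ and $\delta$ is the identity on $\cl(T)$, then
      the conjugate is the identity on $\cl(Tb)$, because $\theta_n(Tb)=T$.
  \end{enumerate}
  Define $\sigma_n\in\Aut(N/Xb)$, and the errors $\delta_n\in\Aut(\cl(X)/X)$, by
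  \[\sigma_0=\mathrm{id}_N,\qquad \delta_n=\sigma_n^{-1}\gamma,\qquad
    \sigma_{n+1}=\sigma_n\,\theta_n^{-1}\delta_n\theta_n.\]
  By (a),
  \begin{equation}\label{eq:correct}
    \sigma_{n+1}=\gamma\quad\text{on }\cl(X_n).
  \end{equation}
  That is, $\delta_{n+1}$ is the identity on $\cl(X_n)$. Since $Z_{n+1}\subs
  X_n$, property (b) gives
  \begin{equation}\label{eq:stable}
    \sigma_{n+2}=\sigma_{n+1}\quad\text{on }\cl(X_nb).
  \end{equation}

  A finite set $F\subs Xb$ meets only finitely many $Z_n$, so $F\subs X_nb$ for
  all large $n$. By \eqref{eq:stable}, the restrictions of the $\sigma_n$ to
  $\cl(F)$ are eventually equal to a single automorphism of $\cl(F)$. As $N$ is
  the directed union of the sets $\cl(F)$, the pointwise limit $\sigma$ of the
  $\sigma_n$ exists and lies in $\Aut(N/Xb)$. Taking $F\subs X$ and using
  \eqref{eq:correct}, we see that $\sigma$ extends $\gamma$.

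  Finally, suppose $R\subs T\subs X$ and $\gamma$ is the identity on $\cl(T)$. If
  $\sigma_n$ is the identity on $\cl(Tb)$, then $\delta_n$ is the identity on
  $\cl(T)$, so by (b) $\sigma_{n+1}$ is the identity on $\cl(Tb)$. By induction
  this holds for all the $\sigma_n$, and hence for $\sigma$.
\end{proof}

\section{Extension of isomorphisms}

\begin{prop}\label{extension}
  $\E(\kappa)$ holds for every cardinal $\kappa$.
\end{prop}
\begin{proof}
  We use induction on $\kappa$. By Lemma~\ref{base} we may suppose that $\kappa$
  is uncountable. Let $B,\beta,S,f$ be as in $\E(\kappa)$. If $S$ is finite,
  Lemma~\ref{base} lets us enlarge it to a countably infinite set and extend $f$
  accordingly. So we can enumerate $B$ without repetition as
  $(b_\alpha)_{\alpha<\kappa}$ in such a way that $R=\{b_n\mid n<\omega\}$ is
  contained in $S$. Put $B_\alpha=\{b_i\mid i<\alpha\}$.

  We construct an increasing chain of isomorphisms
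  \[f_\alpha:\cl(B_\alpha)\to\cl(\beta(B_\alpha))\qquad(\omega\le\alpha\le\kappa)\]
  such that $f_\alpha$ agrees with $\beta$ on $B_\alpha$ and with $f$ on
  $\cl(S\cap B_\alpha)$. Then $f_\kappa$ will be the required map. Let $f_\omega$
  be the restriction of $f$ to $\cl(R)$. At limits take unions; the conditions
  persist by finite character.

  Given $f_\alpha$ with $\alpha<\kappa$, write $X=B_\alpha$, $b=b_\alpha$ and
  $T=S\cap X$. Since $|Xb|=|\alpha|<\kappa$, the induction hypothesis
  $\E(|\alpha|)$ gives an isomorphism
  \[e:\cl(Xb)\to\cl(\beta(Xb))\]
  which agrees with $\beta$ on $Xb$ and with $f$ on $\cl(S\cap B_{\alpha+1})$.
  Then $\gamma=e^{-1}f_\alpha$ lies in $\Aut(\cl(X)/X)$ and is the identity on
  $\cl(T)$. We have $R\subs T$, so Lemma~\ref{lift}, applied in dimension
  $|\alpha|$, extends $\gamma$ to $\sigma\in\Aut(\cl(Xb)/Xb)$ which is the
  identity on $\cl(Tb)$.

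  Put $f_{\alpha+1}=e\sigma$. This extends $e\gamma=f_\alpha$ and agrees with
  $\beta$ on $Xb$. Since $S\cap B_{\alpha+1}\subs Tb$, it agrees with $e$, and
  hence with $f$, on $\cl(S\cap B_{\alpha+1})$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Excellence}\label{sec:excellence}

Although we have not needed excellence, it can be recovered from
Lemma~\ref{lift}. Let $N$ be a model with a countably infinite basis $B$, and let
$b_1,\ldots,b_n\in B$ be distinct, with $n\ge2$. Put $N_i=\cl(B\minus\{b_i\})$.
The union $C=N_1\cup\cdots\cup N_n$ is called a \emph{crown}. Excellence, in the
form of \cite{BHHKK}, asks that the type over $C$ of each finite tuple from $N$
be determined, among tuples from $N$, by its restriction to some finite subset of
$C$. The next statement gives this, and contains both parts of
\cite[Proposition~6.2]{BHHKK}.

\begin{prop}
  For each finite tuple $\abar$ from $N$ there is a finite $A\subs C$ such that
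  every $\cbar$ from $N$ with $\tp(\cbar/A)=\tp(\abar/A)$ is the image of $\abar$
  under an element of $\Aut(N/C)$.
\end{prop}
\begin{proof}
  Let $\Gamma=\Aut(N/B)$, and let $\Delta$ be the group of permutations of $C$
  which fix $B$ pointwise and restrict to an automorphism of each $N_i$. We first
  show that the restriction map $\rho:\Gamma\to\Delta$ is surjective, correcting
  one face at a time as in Moore's proof that simplicial groups are Kan complexes
  \cite[Theorem~17.1]{May}.

  Let $\delta\in\Delta$, and suppose $\tau\in\Gamma$ agrees with $\delta$ on
  $N_i$ for all $i<k$. The restriction of $\tau^{-1}\delta$ to $N_k$ is the
  identity on $\cl(B\minus\{b_i,b_k\})$ for each $i<k$. By Lemma~\ref{lift}, with
  $b=b_k$ and $R=B\minus\{b_1,\ldots,b_n\}$, it extends to $\sigma\in\Gamma$
  which is the identity on $N_i$ for each $i<k$. Then $\tau\sigma$ agrees with
  $\delta$ on $N_i$ for all $i\le k$. After $n$ steps we have a preimage of
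  $\delta$.

  Both $\Gamma$ and $\Delta$ are closed groups of permutations of countable sets,
  so they are Polish. A continuous surjective homomorphism of Polish groups is
  open \cite[Theorem~1.2.6]{BK}. Hence the image under $\rho$ of the stabiliser
  of $\abar$ contains the pointwise stabiliser in $\Delta$ of some finite
  $A\subs C$. As $B\subs C$, we may enlarge $A$ so that $A$ and $\abar$ lie in
  $\cl(B_0)$ for some $B_0\subs A\cap B$.

  Suppose $\tp(\cbar/A)=\tp(\abar/A)$. Then $\cbar$ also lies in $\cl(B_0)$.
  Regarding $N$ as a closed subset of $M$, Lemma~\ref{baf}(ii) gives an
  automorphism of $\cl(B_0)$ which fixes $A$ pointwise and sends $\abar$ to
  $\cbar$. By $\E(\aleph_0)$ it extends to some $\mu\in\Gamma$. By the choice of
  $A$ there is $\nu\in\Gamma$ fixing $\abar$ with $\rho(\nu)=\rho(\mu)$. Then
  $\mu\nu^{-1}\in\Aut(N/C)$ sends $\abar$ to $\cbar$.
\end{proof}

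\end{document}
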